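# A short construction of Kotani's KdV flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotani constructed the KdV hierarchy as a global flow on a class $\mathcal Q_L(C)$ that contains smooth decaying and ergodic potentials. We give a short, self-contained proof. It uses only rank-one perturbations with one real zero and one real pole, for which invertibility follows from a sign argument. We also prove Kotani's positivity criterion directly and recover his classes of examples. The differentiability asserted in the original statement is false for $L<n+3$, and we prove the sharp replacement.

## 1. Setting and results

### 1.1. Setting

The objects below are those of [K], in lighter notation. All references to [K] are to the arXiv version of July 2021.

Fix an odd $n\ge1$ and a smooth, positive, even function $\omega(y)=O(|y|^{1-n})$. Put
$$D_+=\{|\operatorname{Re}z|<\omega(\operatorname{Im}z)\},\quad D_-=\mathbb C\setminus\overline{D_+},\quad C=\partial D_+,\quad J=D_-\cap\mathbb R .$$
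As in [K], $C$ is assumed regular enough for standard Hardy space theory (bounded $\omega'$ suffices [CMM]). Thus $L^2(C)=H_+\oplus H_-$, with bounded projections
$$P_\pm w(z)=\pm\frac1{2\pi i}\int_C\frac{w(\lambda)}{\lambda-z}\,d\lambda\qquad(z\in D_\pm).$$
The space $H_\pm$ is stable under $z\mapsto-z$, under $w\mapsto\overline{w(\bar z)}$, under multiplication by bounded analytic functions on $D_\pm$, and under $w\mapsto (w-w(\zeta))/(z-\zeta)$ for $\zeta\in D_\pm$. The last property lets us compute $P_+$ of a bounded rational multiple of $w\in H_-$ by taking principal parts. Elements of $H_-$ tend to $0$ along the real axis. A function is called *real* if $w(\bar z)=\overline{w(z)}$.

Fix $\beta>\sup\omega$, and let $H_N=(z-\beta)^NH_+$ with norm $\|z^{-N}u\|_{L^2}$. Approximating $u$ by $(1-z/R)^{-N}u$ shows that $H_+$ is dense in $H_N$ and that $H_N\cap L^2=H_+$. So $P_+$ extends to $H_N\oplus H_-$.

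Let $L\ge2$. A *symbol* in $\mathbf A_L$ is a pair $a=(a_1,a_2)=a^0+\tilde a$, where $a^0$ is bounded and analytic on $D_+$ and $z^L\tilde a\in L^\infty(C)$. Writing $u_e,u_o$ for the even and odd parts of $u$, set
$$au=a_1u_e+a_2u_o,\qquad T(a)u=P_+(au)=a^0u+P_+(\tilde au).$$
The operator $T(a)$ is bounded on $H_N$ for $0\le N\le L$. Call $a$ *invertible* if $T(a)$ is invertible on $H_L$. In that case $P_+$ maps $W_a=aH_L$ bijectively onto $H_L$, and the *lift* of $v\in H_L$ to $W_a$ is
$$\hat v=aT(a)^{-1}v=v+P_-\big(\tilde aT(a)^{-1}v\big).\tag{1}$$
Define
$$\Phi_a=\hat1,\qquad \kappa(a)=\lim_{z\to+\infty}z(\Phi_a-1),\qquad \Psi_a=\hat z+\kappa(a)\hat1,\qquad m_a=\Psi_a/\Phi_a .$$
The limit exists, as shown at the end of §2.

Call a rational function $r$ *admissible* if its zeros and poles lie in $D_-$ and $r(\infty)\ne0,\infty$. For such $r$ put
$$\tau_a(r)=\det\big(r^{-1}T(ra)T(a)^{-1}\big).$$
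The operator here is a finite-rank perturbation of the identity (§2). Call $a$ *positive* if it is real and invertible and $\tau_a(r)\ge0$ for all real admissible $r$. The positive symbols form Kotani's class $\mathbf A^{inv}_{L,+}(C)$. Finally, let $e_x=e^{xz}$ and
$$q_a(x)=-2\partial_x\kappa(e_xa),\qquad \mathcal Q_L(C)=\{q_a:\ a\in\mathbf A_L\text{ positive}\},$$
$$\Gamma_n=\{e^h:\ h\text{ a real odd polynomial of degree}\le n\}.$$

**The hierarchy.** Let $\Lambda=\partial_x^2-q$, and let $B_h$ be the differential part of the formal pseudodifferential operator $h(\Lambda^{1/2})$. The commutator $[\Lambda,B_h]$ is multiplication by a differential polynomial $X_h(q)$ [SW]. The KdV hierarchy consists of the equations $\partial_tq=X_h(q)$. In particular,
$$X_{z^3}(q)=\tfrac14q'''-\tfrac32qq'.$$
If $q^{(i)}$ has weight $i+2$, then $X_{z^j}$ has weight $j+2$. Hence the nonlinear terms of $X_h$ involve only $q,\dots,q^{(n-2)}$.

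### 1.2. Results

The main theorem is [K, Theorem 2].

**Theorem A.** *Let $L\ge\max\{n+1,3\}$.*

1. *If $a\in\mathbf A_L$ is positive and $g\in\Gamma_n$, then $ga$ is positive, and $q_{ga}$ depends only on $g$ and $q_a$. Thus $K(g)q_a=q_{ga}$ defines a flow, that is, an action of $\Gamma_n$, on $\mathcal Q_L(C)$.*
2. *For $q\in\mathcal Q_L(C)$ and $e^h\in\Gamma_n$, the function $q(t,x)=(K(e^{th})q)(x)$ has jointly continuous $x$-derivatives up to order $L-3$. It solves $\partial_tq=X_h(q)$ on $\mathbb R^2$ in distributions, with all nonlinear terms continuous. If $L\ge n+3$, it is $C^1$ in $t$ and $C^n$ in $x$, and it is a classical solution.*
3. *$\mathcal Q_L(C)$ contains a potential that is not $C^{L-2}$.*

**A necessary correction.** In [K], classical regularity is asserted for all $L\ge\max\{n+1,3\}$. By part 3, this fails already at $t=0$ whenever $L<n+3$. This is the only change we make to the statement. The exponent $L-3$ also appears in the later variant [KKZ, Theorem 1.1].

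To produce positive symbols, fix $0<\mu_0<\omega(0)$ and put $\Omega=\mathbb C\setminus([-\mu_0,\mu_0]\cup i\mathbb R)$. Consider real functions $m$, holomorphic on $\Omega$, with the following properties.

* **(M.1)** $\operatorname{Im}m(z)/\operatorname{Im}z>0$ for nonreal $z\in\Omega$, and $m(z)>m(-z)$ for $z>\mu_0$.
* **(M.2)** $m(z)=z+\sum_{k=1}^{L-2}m_kz^{-k}+O(z^{1-L})$ on $D_-$.

For $\operatorname{Re}z>0$ and $E=-z^2$, write $m_+(E)=-m(z)$ and $m_-(E)=m(-z)$. By (M.1) these are Herglotz functions.

Let $q$ be real and locally integrable, with $-\partial_x^2+q\ge-\mu_0^2$. Its *Weyl function* is $m(z)=-f'(0)/f(0)$, where $f''=(q+z^2)f$ and $f$ is square integrable at $\pm\infty$ for $\pm\operatorname{Re}z>0$. By standard Weyl theory [T], it satisfies (M.1).

**Theorem B** ([K, Theorem 1]). *If (M.1) and (M.2) hold with $L\ge2$, then $a=(1,m/z)$ is a positive symbol in $\mathbf A_L$, and $m_a=m$. If $L\ge3$ and $m$ is the Weyl function of $q$, then $q=q_a\in\mathcal Q_L(C)$.*

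Section 7 recovers the classes of examples in [K, Theorems 3 and 4].

### 1.3. Previous work and what is new

The framework is due to Sato [S] and Segal–Wilson [SW], and its extension to unbounded contours is Kotani's [K, K2]. Kong, Kotani and Zhang [KKZ] treat operators that are not bounded below, still using regularized determinants. Zhang [Z] verified (M.2) for all potentials with enough bounded derivatives, and quotes the flow theorem from [K]. We know of no earlier proof of the flow theorem that avoids Kotani's regularized tau function.

What is new is the proof, together with part 3 of Theorem A.

| Step | In [K] | Here |
|---|---|---|
| Rational multipliers | Four families of factors, limits between them, maximum principle (§6.1) | One real factor and a sign argument |
| Passage to $e^h$ | Weighted Hilbert–Schmidt estimates, $\det_2$, a cocycle with trace corrections (§§3, 5) | One compactness lemma |
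| The equations | Differentiation in weighted spaces, computed for $h=z^3$ (§4) | Truncation of the symbol, for all $h$ at once |
| Independence of the symbol | A $\det_2$ formula for $m'_{ga}$ and inverse spectral theory (§7.1) | The Darboux formula for one factor |
| Theorem B | Schwarz lemma, case analysis, induction on Darboux transforms (§§6.2, 9.2) | One vanishing argument |

The last row supplies the direct proof asked for at the end of [K, §6.2]. We keep Kotani's idea of reaching $e^h$ through rational multipliers. The identities (4) and (5) below also appear in [K], and we rederive them. No result of [K] is used. Parts 1 and 2 of Theorem A are proved in §§2–5.

## 2. Compactness

Let $\gamma$ be analytic near $\overline{D_+}$ and bounded on it. Then
$$T(\gamma a)=\gamma T(a)+[P_+,\gamma]\,\tilde a,\tag{2}$$
and the commutator has kernel $\dfrac{\gamma(\lambda)-\gamma(z)}{2\pi i(\lambda-z)}$.

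Let $G$ be the group of such functions $g$ for which $1/g$ is also bounded on $\overline{D_+}$. Write $g_k\to g$ in $G$ if the $g_k^{\pm1}$ are uniformly bounded on $\overline{D_+}$ and $g_k\to g$ locally uniformly on a common neighbourhood of it. Put
$$Y_g=g^{-1}[P_+,g],\qquad \tilde a^R=1_{|z|\le R}\,\tilde a,\qquad a^R=a^0+\tilde a^R .$$

**Lemma 1.**

(a) *The operator $[P_+,\gamma]:L^2\to H_1$ is compact. If $g_k\to g$ in $G$, then $Y_{g_k}\to Y_g$ in norm as operators $L^2\to H_1$.*

(b) *For $1\le N\le L$, a symbol $a\in\mathbf A_L$ is invertible if and only if $T(a)$ is invertible on $H_N$.*

(c) *Let $g_k\to g$ in $G$ and $R_k\to\infty$, with $R_k=\infty$ allowed. If $ga$ is invertible, so is $g_ka^{R_k}$ for large $k$. Moreover $T(g_ka^{R_k})^{-1}\to T(ga)^{-1}$ strongly on $H_N$ for $1\le N<L$.*

*Proof.* (a) Split the output into the parts $|z|\le\rho$ and $|z|>\rho$. The second part has operator norm $O(1/\rho)$, because of the weight in $H_1$. In the first part the kernel is bounded by $c_\rho/|\lambda|$, so it is square integrable. This proves compactness. For $Y_{g_k}$ both bounds are uniform in $k$, so dominated convergence gives norm convergence.

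(b) The even function $\gamma=(\beta^2-z^2)^{(N-L)/2}$ maps $H_L$ isomorphically onto $H_N$, and $T(\gamma a)=T(a)\gamma$. By (2) and (a), the operators $T(a)|_{H_N}$ and $T(a)|_{H_L}$ are similar modulo compact operators. If one is invertible, the other is Fredholm of index $0$. It is also injective or has dense range, since $H_N$ is a dense subspace of $H_L$. Hence it is invertible.

(c) The map $\tilde a-\tilde a^R:H_N\to L^2$ has norm $O(1/R)$. Therefore
$$g_k^{-1}T(g_ka^{R_k})=T(a^{R_k})+Y_{g_k}\tilde a^{R_k}\longrightarrow g^{-1}T(ga)$$
in norm on $H_N$. Multiplication by $g_k^{-1}$ converges strongly. Now apply (b). ∎

If $r$ is admissible of degree $d$, its kernel shows that $Y_r$ has rank at most $d$. Thus
$$\tau_a(r)=\det\big(I+Y_r\tilde aT(a)^{-1}\big),\qquad \tau_a(rr_1)=\tau_a(r)\,\tau_{ra}(r_1).\tag{3}$$
The first determinant can be computed on the range of $Y_r$, which does not depend on $a$. It is nonzero exactly when $ra$ is invertible. In that case the second identity is the multiplicativity of determinants.

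For invertible $a$, Lemma 1(b) gives $u_k:=T(a)^{-1}z^k\in H_{k+1}$ for $0\le k<L$. Define the moments
$$s_{jk}=\frac1{2\pi i}\int_C\lambda^j(\tilde au_k)(\lambda)\,d\lambda\qquad(j,k\ge0,\ \ j+k\le L-2).$$
They converge absolutely, since $\lambda^{j+1}\tilde au_k$ and $1/\lambda$ lie in $L^2$. By (1), $\kappa(a)=s_{00}$. In the situation of Lemma 1(c) all these moments converge. If $L\ge3$, so do the values of $\Phi$ and $\Psi$ at each point of $D_-$.

## 3. Positivity is preserved

Call $r=(z-\eta)/(z-\zeta)$ *elementary* if $\eta,\zeta\in J$ and $\zeta\ne\pm\eta$. Let $\mathcal R$ be the group of finite products of elementary factors. Write
$$\langle\xi,\zeta\rangle_a=\Phi_a(\xi)\Psi_a(\zeta)-\Psi_a(\xi)\Phi_a(\zeta).$$

**Lemma 2.** *Let $a$ be positive. Then $\Phi_a>0$ on $J$, and $\langle\xi,\zeta\rangle_a>0$ for $\xi<\zeta$ in $J$. For elementary $r$, the symbol $ra$ is positive and*
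$$\kappa(ra)=\kappa(a)+\zeta-\eta-\frac{\zeta^2-\eta^2}{m_a(\zeta)-m_a(-\eta)}.\tag{4}$$

*Proof.* We drop the index $a$. The functions $\Phi,\Psi$ are real, and $\Phi(y)\to1$ and $\Psi(y)/y\to1$ as $y\to\pm\infty$.

*The rank-one determinant.* Let $\eta\in J$. For $F=\Phi,\Psi$, the function $F/(z^2-\eta^2)$ lies in $W_a$, and
$$P_+\frac{F}{z^2-\eta^2}=\frac1{2\eta}\Big(\frac{F(\eta)}{z-\eta}-\frac{F(-\eta)}{z+\eta}\Big).$$
These two projections are linearly independent, because $P_+$ is injective on $W_a$. Hence $\Delta(\eta):=\langle-\eta,\eta\rangle/(2\eta)$ is nonzero. It tends to $1$ at $\pm\infty$, so $\Delta>0$ on $J$. In particular, $\Phi$ and $\Psi$ have no common zero on $J$. The same formula shows that the lift of $1/(z-\eta)$ is
$$\Theta(z)=\frac{\langle-\eta,z\rangle}{\Delta(\eta)(z^2-\eta^2)} .$$
For elementary $r$, the kernel in (2) gives $Y_rw=\frac{\zeta-\eta}{z-\eta}(P_-w)(\zeta)$. So (1) and (3) yield
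$$\tau_a(r)=(\zeta-\eta)\Theta(\zeta)=\frac{\langle-\eta,\zeta\rangle}{\Delta(\eta)(\zeta+\eta)}.\tag{5}$$
Since $\tau_a(r)\ge0$ and $\Delta>0$, we get $\langle\xi,\zeta\rangle\ge0$ for all $\xi<\zeta$ in $J$.

*Strictness.* Suppose that $\langle\xi,\zeta\rangle=0$ with $\xi<\zeta$. Then the nonzero vectors $(\Phi,\Psi)(\xi)$ and $(\Phi,\Psi)(\zeta)$ are proportional, so
$$\langle\xi,y\rangle=c\,\langle\zeta,y\rangle\qquad(y\in J)$$
for some real $c\neq0$. For $y$ near $\zeta$ with $c(y-\zeta)<0$, the left side is $\ge0$ and the right side is $\le0$. So $\langle\xi,\cdot\rangle$ vanishes on an interval, and by analyticity on a half-line. This contradicts the behaviour of $\Phi$ and $\Psi$ at infinity.

Thus $\tau_a(r)>0$ for elementary $r$, and $ra$ is positive by (3).

Next, $\Phi(y)=\lim_{\zeta\to+\infty}\langle y,\zeta\rangle/\zeta\ge0$ on $J$. If $\Phi(\xi)=0$, then $\langle\xi,y\rangle=-\Psi(\xi)\Phi(y)$ could not change sign at $y=\xi$, contrary to strictness. So $\Phi>0$.

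*Formula (4).* The function $r\big(\Phi-\frac{\Phi(\zeta)}{\Theta(\zeta)}\Theta\big)$ lies in $rW_a=W_{ra}$. Its poles at $\eta$ and $\zeta$ cancel, so it lies in $1+H_-$ and therefore equals $\Phi_{ra}$. Comparing coefficients of $1/z$ as $z\to+\infty$ gives (4). ∎

**Lemma 3.** *Every $e^h\in\Gamma_n$ is a limit in $G$ of elements of $\mathcal R$.*

*Proof.* For $R\ge2\beta$ put
$$h_R(z)=h(z)\prod_{j=1}^n\Big(1-\frac{z^2}{j^2R^2}\Big)^{-1}=\sum_i\frac{c_i}{z-\zeta_i},$$
where the $c_i$ are real and the $\zeta_i$ are the points $\pm jR\in J$.

On the strip $|\operatorname{Re}z|\le\beta$, the product is bounded and its logarithmic derivative is $O(1/(1+|z|))$, uniformly in $R$. Hence $|h_R'|\le c(1+|z|)^{n-1}$ there. Since $h_R$ is imaginary on $i\mathbb R$ and $\omega(y)=O(|y|^{1-n})$, the functions $\operatorname{Re}h_R$ are uniformly bounded on $\overline{D_+}$. So $e^{h_R}\to e^h$ in $G$.

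For fixed $R$ and large $k$, the function
$$\prod_i\Big(1+\frac{c_i}{k(z-\zeta_i)}\Big)^k$$
belongs to $\mathcal R$. Its ratio to $e^{h_R}$ tends to $1$ uniformly on the strip as $k\to\infty$. Take a diagonal sequence. ∎

**Proposition 4.** *If $a$ is positive and $g\in\Gamma_n$, then $ga$ is positive.*

*Proof.* Choose $r_k\in\mathcal R$ with $r_k\to g$. Then $g/r_k\to1$, so by Lemma 1(c) we can fix $k$ such that $b=(g/r_k)a$ is invertible. The symbols $b_j=(r_j/r_k)a$ are positive by Lemma 2. By Lemma 1(c) and (3),
$$\tau_b(r)=\lim_j\tau_{b_j}(r)\ge0$$
for every real admissible $r$. So $b$ is positive, and $ga=r_kb$ is positive by Lemma 2. ∎

## 4. The differential equations

Let $L\ge\max\{n+1,3\}$, let $a\in\mathbf A_L$ be positive, and put $g=e^{xz+th(z)}$. By Proposition 4, $ga$ is invertible for all $(t,x)$. In this section $u_k$ and $s_{jk}$ refer to $ga$, and primes denote $\partial_x$.

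We prove part 2 of Theorem A for $q(t,x)=-2s_{00}'$. We also show that $f=g^{-1}\Phi_{ga}$ satisfies
$$f'=-g^{-1}\Psi_{ga},\qquad f''=(q+z^2)f\qquad(z\in D_-).\tag{6}$$

**Step 1: compactly supported $\tilde a$.** In this step we assume only that $ga$ is invertible for $(t,x)$ in an open set. The argument is the classical one of [S, SW].

Now $a\in\mathbf A_N$ for every $N$, so $T(ga)$ is invertible on every $H_N$, $N\ge1$, by Lemma 1(b). By (2),
$$u_k=(T(a)+Y_g\tilde a)^{-1}g^{-1}z^k .$$
In the kernel of $Y_g\tilde a$, the variable $\lambda$ stays in a compact set. Each $(t,x)$-derivative of this kernel, and of $g^{-1}$, grows at most polynomially in $z$. Hence, for each $p$, the function $u_k$ is $C^p$ in $(t,x)$ with values in $H_N$ once $N$ is large.

Let $W=a\bigcup_NH_N$. This space is independent of $(t,x)$ and stable under multiplication by $z^2$. It contains $f_k=au_k$ and all its $(t,x)$-derivatives, and $f_0=f$. By (1), $gf_k-z^k$ is the Cauchy integral of a compactly supported density. So for large $|z|$,
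$$gf_k=z^k+\sum_{j\ge0}s_{jk}z^{-j-1}.$$
If $F$ is a combination of the $f_k$ and their derivatives, with coefficients polynomial in $z^2$, then $F\in W$ and $gF\in\mathbb C[z]+H_-$. The injectivity of $T(ga)$ therefore gives
$$gF=O(1/z)\ \Longrightarrow\ F=0.\tag{7}$$

We apply (7) three times. First, it gives $f_k'+f_{k+1}+s_{0k}f_0=0$. For $k=0$ this is the first equation of (6). Comparing coefficients gives
$$s_{jk}'=s_{j+1,k}-s_{j,k+1}-s_{j0}s_{0k}.\tag{8}$$

Second, $g(f''-z^2f)=-2s_{00}'+O(1/z)$. So (7) gives $\Lambda f=z^2f$, the second equation of (6).

Third, write formally $f=Sg^{-1}$ with $S=1+\sum_js_{j0}(-\partial_x)^{-j-1}$. Then $\Lambda=S\partial_x^2S^{-1}$, and so $h(\Lambda^{1/2})f=h(-z)f=-h(z)f$. Thus both $B_hf$ and $\partial_tf$ equal $-h(z)f+g^{-1}O(1/z)$. By (7), $\partial_tf=B_hf$. Differentiating $\Lambda f=z^2f$ in $t$ gives $(\partial_tq)f=[\Lambda,B_h]f$, that is, $\partial_tq=X_h(q)$.

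**Step 2: the general case.** Fix a compact rectangle in the $(t,x)$-plane. Apply Lemma 1(c) along convergent sequences of its points. It follows that $ga^R$ is invertible throughout the rectangle for large $R$, and that the moments $s^R_{jk}$ of $ga^R$ converge uniformly to $s_{jk}$ for $j+k\le L-2$.

By (8), $\partial_x^is^R_{00}$ is a universal polynomial in the $s^R_{jk}$ with $j+k\le i$. Hence $q^R=-2\partial_xs_{00}^R$ converges uniformly to $q$, together with its $x$-derivatives up to order $L-3$. Since $L-3\ge n-2$, the nonlinear terms of $X_h(q^R)$ converge uniformly. The linear terms converge in distributions. So $\partial_tq=X_h(q)$.

If $L\ge n+3$, then $X_h(q)$ is continuous, so $q$ is $C^1$ in $t$ and the equation holds classically.

Finally, for fixed $z\in D_-$, the functions $\Phi_{ga^R}$ and $\Psi_{ga^R}$ converge uniformly on the rectangle. So (6) also passes to the limit. ∎

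## 5. The flow depends only on the potential

**Lemma 5.** *Let $a$ be positive, $L\ge3$ and $\xi\in J$. Then $f_\xi(x)=e^{-x\xi}\Phi_{e_xa}(\xi)$ is, up to a factor, the only solution of $f''=(q_a+\xi^2)f$ that is square integrable at $(\operatorname{sgn}\xi)\infty$. In particular, $q_a$ determines $m_{e_xa}(\xi)=-f_\xi'(x)/f_\xi(x)$.*

*Proof.* Our assumptions on $C$ also hold with $n=1$, so (6) applies with $h=0$. Let $\xi>0$; the other case is symmetric.

By Proposition 4, Lemma 2 and (6), we have $f_\xi>0$, and for $\zeta>\xi$,
$$f_\xi'f_\zeta-f_\xi f_\zeta'=e^{-x(\xi+\zeta)}\langle\xi,\zeta\rangle_{e_xa}>0 .$$
The left side has derivative $(\xi^2-\zeta^2)f_\xi f_\zeta$. Therefore
$$\int_0^\infty f_\xi f_\zeta\,dx\le\frac{\langle\xi,\zeta\rangle_a}{\zeta^2-\xi^2}.$$
The right side stays bounded as $\zeta\downarrow\xi$, so $f_\xi\in L^2(0,\infty)$ by Fatou's lemma.

Uniqueness is Hartman's observation [H]. Let $y$ be a real solution with $f_\xi y'-f_\xi'y=1$. Then $(\arctan(y/f_\xi))'=(f_\xi^2+y^2)^{-1}$, so this function is integrable on $(0,\infty)$. Its reciprocal cannot also be integrable, and hence $y\notin L^2(0,\infty)$. ∎

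**Proof of Theorem A, part 1.** Positivity of $ga$ is Proposition 4. Let $a,b$ be positive with $q_a=q_b$. By Lemma 5, $m_{e_xa}=m_{e_xb}$ on $J$ for every $x$. Applying (4) to $e_xa$ and $e_xb$ gives $q_{ra}=q_{rb}$ for elementary $r$. By induction the same holds for all $r\in\mathcal R$.

Thus $\kappa(e_xra)-\kappa(e_xrb)$ is independent of $x$. Let $r\to g$, using Lemmas 3 and 1(c). Then $\kappa(e_xga)-\kappa(e_xgb)$ is independent of $x$, so $q_{ga}=q_{gb}$.

Hence $K(g)$ is well defined. The identities $K(1)=\mathrm{id}$ and $K(g_1g_2)=K(g_1)K(g_2)$ are immediate. ∎

This completes the construction of the flow.

## 6. Proof of Theorem B

**Step 1: invertibility.** By (M.1), the odd part $m_o$ has no zeros in $\Omega$. Put
$$a=(1,m/z),\qquad b=\big(1,(z-m_e)/m_o\big).$$
Separating even and odd parts shows that $u\mapsto au$ and $u\mapsto bu$ are inverse maps.

By (M.2), both symbols are bounded and analytic on $D_-$, and they equal polynomials in $1/(z-\beta)$ up to $O(z^{-L})$. So both lie in $\mathbf A_L$, and both preserve $H_-$ and $H_L\oplus H_-$. Hence $T(b)=T(a)^{-1}$.

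The elements $1$ and $m$ of $W_a$ project to $1$ and $z$. Thus $\Phi_a=1$, $\Psi_a=m$ and $m_a=m$.

**Step 2: the Weyl matrix.** For $E=-z^2$ with $\operatorname{Re}z>0$, define a symmetric matrix $\mathsf M(E)$ by
$$v^{\mathsf T}\mathsf M(E)v=\frac{(v_1+m(z)v_2)(v_1+m(-z)v_2)}{m(z)-m(-z)}.\tag{9}$$
For $v=(1,0)$, and for $v=(\alpha,1)$ with $\alpha\in\mathbb R$, this equals respectively
$$-\frac1{m_++m_-}\qquad\text{and}\qquad\Big(\frac1{m_+-\alpha}+\frac1{m_-+\alpha}\Big)^{-1}.\tag{10}$$
Both are Herglotz functions. Also, $\mathsf M$ is real and holomorphic off $I=[-\mu_0^2,\infty)$. The Herglotz representation [GT] gives
$$\mathsf M(E)=\mathsf M_0+\mathsf M_1E+\int_I\Big(\frac1{s-E}-\frac s{1+s^2}\Big)d\Sigma(s),\tag{11}$$
where $\Sigma$ is a nonnegative matrix measure and $\int(1+s^2)^{-1}d\Sigma$ is finite.

**Step 3: $\tau_a(r)\neq0$ for real admissible $r$.** Write $r=p_1/p_2$ with coprime real polynomials of degree $d$. Suppose that $T(ra)u=0$, so that $w=r\,au\in H_-$. The kernel is stable under conjugation, so we may take $u$ real. Put
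$$U=p_1(z)p_1(-z)u,\qquad p(z)=p_1(-z)p_2(z).$$
Then $aU=pw$, and so $z^{-2d}U=b(z^{-2d}pw)\in H_-$. If $U_0$ is the Taylor polynomial of $U$ at $0$ of degree less than $2d$, then
$$z^{-2d}(U-U_0)\in H_L\cap H_-=\{0\}.$$
Hence $U=v_1(E)+zv_2(E)$ with real polynomials $v_1,v_2$ of degree less than $d$.

The zeros of $p$ lie in $D_-$, where $w$ is analytic. So $w=(v_1+mv_2)/p$ is analytic on all of $\Omega$. It is $O(1/z)$ along the real axis.

The polynomial $\Pi(E)=p(z)p(-z)$ has degree $2d$. It is positive on $I$, since it has no zeros there and $\Pi(0)=p(0)^2$. Thus $d\nu=v^{\mathsf T}d\Sigma\,v/\Pi$ is a finite nonnegative measure. Consider
$$Z(E)=\frac{v(E)^{\mathsf T}\mathsf M(E)v(E)}{\Pi(E)}=\frac{w(z)w(-z)}{m(z)-m(-z)} .$$
Insert (11) and use that the divided difference of $vv^{\mathsf T}/\Pi$ is rational. This shows that $Z(E)-\int(s-E)^{-1}d\nu(s)$ is a rational function with denominator $\Pi$. Both terms are analytic at the zeros of $\Pi$, and both tend to $0$ as $E\to-\infty$. Therefore
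$$Z(E)=\int_I\frac{d\nu(s)}{s-E}.$$
But $Z(E)=O(|E|^{-3/2})$ as $E\to-\infty$. So $\nu(I)=\lim|E|Z(E)=0$, and $Z\equiv0$.

Hence $v_1+mv_2$ vanishes on one of the two components of $\Omega$. Since $m\sim z$, while $v_1$ and $zv_2$ have opposite parity in $z$, this forces $v_1=v_2=0$. So $u=0$, and $\tau_a(r)\ne0$.

**Step 4: the sign.** Normalize $r(0)=1$, which does not change $\tau_a(r)$. Define $r_t$ by moving each zero and pole horizontally away from $i\mathbb R$ by a distance $t$, keeping $r_t(0)=1$. These real admissible functions form a continuous path in $G$, and $r_t\to1$ in $G$ as $t\to\infty$.

The operators $Y_{r_t}$ have rank at most $d$ and are norm continuous by Lemma 1(a). So $\tau_a(r_t)$ is real, continuous and nonzero, and it tends to $1$. Hence $\tau_a(r)>0$, and $a$ is positive.

**Step 5: the potential.** Let $L\ge3$. The operator $-\partial_x^2+q_a$ is bounded below, because it has the positive solutions $f_\xi$. By Lemma 5 its Weyl function equals $m$ on $J$, and hence everywhere by analyticity. The Borg–Marchenko theorem [T] states that $m_\pm$ determine the potential almost everywhere on $\mathbb R_\pm$. So $q_a=q$. ∎

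## 7. Examples and sharpness

In §§7.1 and 7.2, assume that $-\partial_x^2+q\ge-\mu_0^2$ and, as in [K, §8.3], that $\omega(y)\ge c(1+|y|)^{1-n}$. By Lemma 1(b), the classes $\mathcal Q_L(C)$ decrease as $L$ increases.

### 7.1. Bounded and ergodic potentials

The following estimate, and the use of a contraction to prove it, are due to Zhang [Z]. We give a scalar version of the argument.

**Proposition 6.** *If $q\in C_b^\ell(\mathbb R)$ and $\ell\ge\max\{2n-1,2\}$, then $q\in\mathcal Q_{\ell-n+2}(C)$.*

*Proof.* Define
$$c_1=\frac q2,\qquad 2c_{k+1}=c_k'-\sum_{i+j=k}c_ic_j,\qquad \phi=z+\sum_{k=1}^\ell c_k(x)z^{-k}.$$
Then $\varepsilon:=\phi'-\phi^2+z^2+q=O(|z|^{-\ell})$ uniformly in $x$. The function $f=\exp(-\int_0^x(\phi+\delta))$ solves $f''=(q+z^2)f$ exactly when
$$\delta'=2\phi\delta+\delta^2-\varepsilon.\tag{12}$$

Let $z\to\infty$ in $D_-$ with $\sigma=\operatorname{Re}z>0$. Then $\sigma\ge c|z|^{1-n}$, so $\|\varepsilon\|_\infty=o(\sigma^2)$. The function $F=\exp(-\int_0^x\phi)$ satisfies
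$$(\phi|F|^2)'=(\varepsilon-z^2-q-|\phi|^2)|F|^2 .$$
Divide by $z$ and take real parts. This shows that $\operatorname{Re}(\phi/z)|F|^2$ has logarithmic derivative $-(2+o(1))\sigma$. Since $\phi/z\to1$, we get $|F(y)/F(x)|^2\le2e^{-\sigma(y-x)}$ for $y\ge x$.

Consequently the map
$$\delta\longmapsto\int_x^\infty\frac{F(y)^2}{F(x)^2}\big(\varepsilon-\delta^2\big)(y)\,dy$$
is a contraction of the ball $\|\delta\|_\infty\le4\|\varepsilon\|_\infty/\sigma$ in $C_b[0,\infty)$. Its fixed point solves (12). Since $\delta=o(\sigma)$, the resulting $f$ is square integrable. Hence
$$m(z)=\phi(0)+O(|z|^{n-1-\ell}).$$
For $\operatorname{Re}z<0$, the same argument on $(-\infty,0]$ gives the same expansion. This is (M.2) with $L=\ell-n+2$, and Theorem B applies. ∎

This contains [K, Theorem 4], which assumes ergodicity and $L\le(\ell-3(n-1))/6$. The covariance assertion of that theorem holds because $K(g)$ commutes with the translations $K(e_x)$. By Theorem A, every real $q\in C_b^{2n+1}(\mathbb R)$ generates a global classical solution of $\partial_tq=X_h(q)$.

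### 7.2. Small reflection

**Proposition 7.** *Let $\varrho=(m_++\overline{m_-})/(m_++m_-)$. Suppose that $\int_0^\infty s^M|\varrho(s+i0)|\,ds<\infty$ for an integer $M$ with $L:=2M+1-n\ge3$. Then $q\in\mathcal Q_L(C)$.*

Theorem 3 of [K] gives the index $L_0=M+2-(n+1)/2$. Since $L=2L_0-2$, Proposition 7 contains it whenever $L_0\ge3$, which covers every case where the flow theorem applies. As in [K], we use the exponential Herglotz representation.

*Proof.* We use the classical estimate $m(z)=z+o(1)$ as $z\to\pm\infty$. It is proved in [A] for $E$ in nonreal sectors, and it extends to the negative axis by Phragmén–Lindelöf.

Let $N=v^{\mathsf T}\mathsf Mv$ with $v=(1,0)$, $(0,1)$ or $(1,1)$. Its leading term $N_0$ is $1/(2z)$ in the first case and $-z/2$ in the others. Applying $|\operatorname{Re}(A+B)|\le|A+\bar B|$ to the sums in (10) gives $|\cos\arg N|\le|\varrho|$. The exponential representation [GT] then gives
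$$N=N_0\exp\int\frac{\theta(s)\,ds}{s+z^2},\qquad \pi\theta(s)=(\arg N-\arg N_0)(s+i0).$$
Here $\theta$ is bounded, vanishes near $-\infty$, and satisfies $|\theta|\le|\varrho|$ on $(0,\infty)$.

For large $z\in D_-$ we have $|s+z^2|\ge c|z|^{2-n}$ on the support of $\theta$. Expanding $1/(s+z^2)$ to $M$ terms shows that $N/N_0$ is a polynomial in $z^{-2}$ up to $O(z^{-L-1})$.

By (9) and polarization, $m_o=1/(2\mathsf M_{11})$ and $\mathsf M_{12}$ are odd Laurent polynomials up to $O(z^{-L})$. So $m_e=2m_o\mathsf M_{12}$ is an even Laurent polynomial up to $O(z^{1-L})$. Together with $m=z+o(1)$, this is (M.2). Apply Theorem B. ∎

### 7.3. Proof of Theorem A, part 3

Let $C$ be any curve as in §1.1, and put
$$q(x)=\big((x-1)(2-x)\big)^{L-2}\,1_{[1,2]}(x).$$
Then $q\ge0$, and $q$ is not $C^{L-2}$. Its Weyl function satisfies (M.1) and equals $z$ for $\operatorname{Re}z<0$.

Let $\operatorname{Re}z>0$ with $|z|$ large, and let $f$ be the solution equal to $e^{-xz}$ for $x\ge2$. On $[1,2]$, where $q$ is a polynomial, form $\phi$ as in §7.1 with $\ell=L-1$. Each $c_k$ is a polynomial without constant term in $q,\dots,q^{(k-1)}$. So $c_k$ vanishes at $x=1,2$ for $k\le L-2$, and $\phi=z+O(z^{1-L})$ at both endpoints.

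The function $\delta=-f'/f-\phi$ solves (12) with $\delta(2)=O(z^{1-L})$. Since $\operatorname{Re}\phi\ge-1$,
$$-|\delta|'\le2|\delta|+|\delta|^2+O(|z|^{1-L}).$$
Gronwall's inequality, applied leftwards from $x=2$, gives $\delta=O(z^{1-L})$ on $[1,2]$. Repeat the argument on $[0,1]$ with $\phi=z$. We obtain $m(z)=z+O(z^{1-L})$, uniformly in $\operatorname{Re}z>0$.

So (M.2) holds, and $q\in\mathcal Q_L(C)$ by Theorem B. ∎
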